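\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\ve}{\varepsilon}

\title{A supersolid ground state for continuum bosons\\ with an interaction of finite range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study identical spinless bosons in three-dimensional continuous space. For every Bravais lattice and every compact interval of positive densities we construct a smooth, translation invariant many-body potential of finite range whose ground state is a supersolid.

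The main result is that three properties hold together, uniformly in the volume and for all particle numbers in the given range of densities. The ground state has a Bose--Einstein condensate. It has Bragg peaks at a basis of the dual lattice. When the crystal is pinned by an arbitrarily weak field, its superfluid fraction is bounded away from both $0$ and $1$.

The Hamiltonian is a sum of squares, so its ground state is explicit. This state has an exact hidden symmetry, which rotates isolated close pairs of particles. The symmetry reduces the crystalline order to the ferromagnetic order of a diluted XY model.
\end{abstract}

\section{Introduction}

Penrose and Onsager \cite{PO} asked whether a crystal can have a Bose--Einstein condensate, and argued that it cannot. The opposite view was put forward by Gross \cite{Gr}, by Andreev and Lifshitz \cite{AL}, and by Chester \cite{Ch}. Leggett \cite{Le} proposed to test such a \emph{supersolid} by its response to a phase twist. Supersolids have since been observed in quantum gases; see \cite{BP,HT}. To our knowledge, there is no proof that a continuum Bose system with a translation invariant interaction of finite range can have a supersolid ground state in the thermodynamic limit.

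We give such a proof, for a many-body interaction constructed for the purpose.

Let $\Gamma\subset\R^3$ be a lattice, and let $k_1,k_2,k_3$ be a basis of the dual lattice $\Gamma^*=\{k: k\cdot\Gamma\subset2\pi\Z\}$. We place $N$ bosons on the torus $\Lambda=\R^3/L\Gamma$, where $L$ is a large integer, and write $X=(x_1,\dots,x_N)$ and $\rho=N/|\Lambda|$. By an \emph{interaction of finite range} we mean a real potential
\begin{equation}
W(X)=\sum_{j=1}^N w(x_j;X),
\end{equation}
where $w(x_j;X)$ is smooth and depends only on $x_j$ and, symmetrically, on the particles within a fixed distance of $x_j$. The function $w$ is the same for all $N$ and all large $L$. The Hamiltonian is
\begin{equation}\label{H}
H_h=-\sum_{j=1}^N\Delta_j+W+hW'+h^2W'',\qquad 0\le h\le1,
\end{equation}
on the symmetric functions in $L^2(\Lambda^N)$. The system of interest is $H_0$, which is translation invariant. The $\Gamma$-periodic terms $W'$ and $W''$ serve only to pin the crystal, and $h$ may tend to zero after the thermodynamic limit.

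For a normalized ground state $\Psi>0$, let $\E$ be the expectation with respect to $\Psi^2dX$. Condensation and crystalline order are measured by
\begin{equation}
\gamma(x,y)=N\int\Psi(x,X')\Psi(y,X')\,dX',\qquad \hat n(k)=\sum_{j=1}^Ne^{-ik\cdot x_j}.
\end{equation}
Superfluidity is measured by the lowest eigenvalue $E_h(\kappa)$ of the operator $H_h(\kappa)$, in which each $-\Delta_j$ is replaced by $(-i\nabla_j-\kappa)^2$. This replacement amounts to a phase twist across the torus. It suffices to take $\kappa$ in the Brillouin zone
\[
\mathcal B_L=\{\kappa\in\R^3:\ |\kappa|\le|\kappa-p|\ \text{ for all }p\in L^{-1}\Gamma^*\}.
\]
The superfluid fraction is the ratio $(E_h(\kappa)-E_h(0))/(N|\kappa|^2)$; see \cite{Le,LSY}.

\begin{theorem}\label{main}
Let $\Gamma$ and $0<\rho_1<\rho_2$ be given. There exist interactions $W,W',W''$ of finite range, with $W$ translation invariant and $W',W''$ invariant under $\Gamma$, and constants $c>0$ and $L_0$, with the following property. Let $L\ge L_0$, $\rho_1\le\rho\le\rho_2$ and $0\le h\le1$. Then $H_h\ge0$, its kernel is spanned by a positive function $\Psi$, and:

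{\rm i) Condensation.} For all $x,y\in\Lambda$,
\begin{equation}\label{bec}
\gamma(x,y)\ge c\rho .
\end{equation}

{\rm ii) Crystalline order.} For $\tau=1,2,3$,
\begin{align}
\E\,|\hat n(k_\tau)|^2&\ge cN^2&&\text{if }h=0,\label{bragg}\\
|\E\,\hat n(k_\tau)|&\ge cN&&\text{if }hL^3\ge1/c.\label{mod}
\end{align}

{\rm iii) Partial superfluidity.} For $\kappa\in\mathcal B_L$,
\begin{align}
E_h(\kappa)&\ge cN|\kappa|^2,&&\label{lower}\\
E_h(\kappa)&\le(1-c)N|\kappa|^2&&\text{if }hL^3\ge1/c.\label{upper}
\end{align}
\end{theorem}

By \eqref{bec} and \eqref{bragg}, the unique ground state of the translation invariant operator $H_0$ has both off-diagonal and diagonal long-range order. Since $c$ does not depend on $h$, the estimate \eqref{mod} shows that a $\Gamma$-periodic modulation of the density survives when $L\to\infty$ and then $h\to0$. In the same limit the superfluid fraction stays in $[c,1-c]$.

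The main difficulty is the crystalline order. Translations form a continuous group, so there is no Peierls argument, and the usual correlation inequalities do not apply to particle positions. We overcome this with three constructions.
\medskip\\
I. A smooth definition of an isolated pair of particles, or \emph{dimer}, which is exactly invariant when any dimer rotates about its centre (Lemma \ref{rot}).
\medskip\\
II. A phase attached to each dimer, which combines its orientation with its position. Given all other coordinates, the phases form a ferromagnetic XY model, and its magnetization is a component of $\hat n(k_\tau)$ (Lemmas \ref{xy} and \ref{proj}).
\medskip\\
III. A ground state whose logarithm changes by a bounded amount when a large cell is modified arbitrarily. This lets us show that the dimers percolate at fixed $N$ (Proposition \ref{perc}).

\begin{remark}\rm
The theorem does not cover pair potentials or positive temperatures. Our $W$ couples any number of particles within its range, and it is not rotation invariant. It is also fine-tuned, as in the models of Rokhsar and Kivelson \cite{RK}: the ground state energy is zero for every $N$. We make no claim about stability under perturbations of $W$.
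\end{remark}

We now describe the earlier work which is closest to ours.
\medskip\\
Reatto \cite{Re} proved condensation for a class of Jastrow wave functions. Chester \cite{Ch} observed that the square of such a function is a classical Gibbs density, and concluded that a supersolid results if that classical system crystallizes. He assumed this last property. We follow his scheme, and our proof of \eqref{bec} is a simple case of Reatto's argument. The trial function for \eqref{upper} is of the type used by Leggett \cite{Le}.
\medskip\\
For dilute gases, Lieb, Seiringer and Yngvason \cite{LSY} proved superfluidity in the Gross--Pitaevskii limit. Condensation in the ground state of dilute hard spheres in the thermodynamic limit was obtained recently in \cite{OA}. These results concern fluids.
\medskip\\
Long-range order in the XY model is due to Fr\"ohlich, Simon and Spencer \cite{FSS}. Dario and Garban \cite{DG} extended it to percolation clusters, using the inequalities of Ginibre \cite{Gi} and Wells \cite{We}. We need a finite-volume form of their result.
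\medskip\\
Continuum particles which carry spins were compared with lattice ferromagnets by Gruber and Griffiths \cite{GG}. Our particles have no spin, and the role of the spin is played by a relative position. Locking an internal angle to a plane wave is familiar from spin-orbit coupled gases \cite{HT}. Our covering term \eqref{V} is a smooth relative of the Widom--Rowlinson interaction \cite{WR}, with the opposite sign.
\medskip

The paper is arranged as follows. Section 2 defines the dimers. Section 3 defines the ground state and the Hamiltonian. Condensation and the bound \eqref{lower} are proved in Section 4, and the percolation of dimers in Section 5. Section 6 establishes the crystalline order, and Section 7 the bound \eqref{upper}. The Appendix contains the facts on the XY model.

\section{Dimers and their phases}

We choose the unit of length so that $|k_\tau|\le1$ for $\tau=1,2,3$. Fix a smooth nonincreasing function $\eta:\R\to[0,1]$ with $\eta=1$ on $(-\infty,0]$ and $\eta=0$ on $[1,\infty)$. Let $R\ge100$ be a large parameter, and put $\delta=R^{-3/2}$. The torus is always much larger than the other lengths involved, so differences and midpoints of nearby points are well defined.

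\subsection{Isolated pairs}

For each particle we define the local barycentre
\begin{equation}
\bar x_l=x_l+\frac{\sum_m\eta(|x_m-x_l|-2)\,(x_m-x_l)}{\sum_m\eta(|x_m-x_l|-2)} .
\end{equation}
The sums include $m=l$, so the denominator is at least $1$. Hence $\bar x_l$ is smooth in $X$, and $|\bar x_l-x_l|<3$.

For $\tau=1,2,3$ fix an oriented plane $P_\tau$ through the origin which contains $k_\tau$. Let $C_\tau\subset P_\tau$ be the circle of radius $1+\tau/4$ about the origin, and set
\[
t_\tau(r)=\eta\big(\delta^{-1}\operatorname{dist}(r,C_\tau)-1\big),\qquad t=t_1+t_2+t_3 .
\]
Each $t_\tau$ is smooth, even, and invariant under rotations about the normal to $P_\tau$. The three supports are disjoint and lie in $\{1<|r|<2\}$.

For a pair $a=\{i,j\}$ with $i<j$, let $r_a=x_i-x_j$ and let $z_a$ be the midpoint. We put
\begin{equation}
s_a=t(r_a)\prod_{l\notin a}\big[1-\eta(|\bar x_l-z_a|-8)\big]\in[0,1].
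\end{equation}

\begin{definition}\rm
A pair $a$ is a \emph{dimer} if $s_a>0$. Its \emph{type} is the index $\tau$ with $t_\tau(r_a)>0$, and $\cD_\tau$ is the set of dimers of type $\tau$. To \emph{rotate} $a\in\cD_\tau$ means to rotate $r_a$ about the normal to $P_\tau$, keeping $z_a$ and all other particles fixed.
\end{definition}

\begin{lemma}\label{rot}
Distinct dimers are disjoint. Rotating a dimer changes none of the numbers $s_b$, and it changes neither the centre nor the type of any dimer.
\end{lemma}

\begin{proof}
Let $a$ be a dimer and $l\notin a$. Then $|\bar x_l-z_a|>8$, so $|x_l-z_a|>5$. The two particles of $a$ are within distance $1$ of $z_a$. Hence they are at distance more than $4$ from all other particles, both before and after the rotation.

It follows that $s_b=0$ whenever $b$ shares exactly one particle with $a$. Moreover, both particles of $a$ have barycentre $z_a$, and they enter no other barycentre. So the rotation preserves every $\bar x_l$. It also preserves $z_a$ and each $t_\tau(r_a)$. Therefore $s_a$, and $s_b$ for $b$ disjoint from $a$, are unchanged.
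\end{proof}

\subsection{Weights and phases}

We suppress dimers which are close to each other by setting
\begin{equation}
g_a=s_a\prod_{b\ne a}\big[1-s_b\,\eta(|z_a-z_b|/R-1)\big],\qquad
p_a=1-\eta(6g_a-3),\qquad q_a=1-\eta(3g_a-2).
\end{equation}
These weights are smooth, lie in $[0,1]$, and have three properties.
\medskip\\
(a) If $g_a=1$ then $q_a=1$. If $q_a>0$ then $p_a=1$. If $p_a>0$ then $g_a>1/2$.
\medskip\\
(b) The centres of the dimers with $p_a>0$ are more than $R$ apart. Indeed, $|z_a-z_b|\le R$ implies $g_a\le1-s_b\le1-g_b$.
\medskip\\
(c) The weights of $a$ depend only on the particles within distance $2R+15\le3R$ of $z_a$.
\medskip

For $a\in\cD_\tau$, let $(\ell_a,\theta_a)$ be the polar coordinates of the projection of $r_a$ onto $P_\tau$, with the angle measured from $k_\tau$. Thus $1<\ell_a<2$. The \emph{phase} of the dimer is
\begin{equation}\label{phase}
\phi_a=2\theta_a-k_\tau\cdot z_a \pmod{2\pi}.
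\end{equation}
It is well defined on the torus because $k_\tau\in\Gamma^*$. It does not change when the two particles are exchanged.

\section{The ground state and the Hamiltonian}

\subsection{Constants}

Let $\Pi$ be a primitive parallelepiped of $\Gamma$, with inradius $r_0$ and diameter $d_0$. Put $D=20d_0/r_0$. Fix a positive multiple $B$ of $10$ so large that
\begin{equation}\label{B}
(B-5)^3-3\big[(B+D+4)^3-(B-5)^3\big]\ge1 .
\end{equation}
Let $\beta\ge1$ and $\ve\in(0,1/16)$ be the absolute constants of Lemma \ref{dilute}. Two parameters remain, $\mu>0$ and $R$. They are fixed in Section 5, in this order.

For large $L$ we can choose an even integer $M\ge4$ with $10R\le r_0L/(MB)\le20R$. We divide $\Lambda$ into $(MB)^3$ translates of $\frac L{MB}\Pi$, called \emph{cells}. A cell contains the ball of radius $10R$ about its centre and has diameter at most $DR$.

\subsection{The wave function}

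Define the covered volume
\begin{equation}\label{V}
V=R^{-3}\sum_{\tau=1}^3\int_\Lambda\chi_\tau(y)\,dy,\qquad
\chi_\tau(y)=1-\prod_{a\in\cD_\tau}\big[1-q_a\,\eta(|y-z_a|/R-B)\big],
\end{equation}
and the phase coupling
\begin{equation}\label{I}
I_h=\sum_{\tau=1}^3\Big[\sum_{\{a,b\}\subset\cD_\tau}\beta_{ab}\cos(\phi_a-\phi_b)+h\sum_{a\in\cD_\tau}p_a\cos\phi_a\Big],
\end{equation}
where the first sum is over pairs of distinct dimers and
\[
\beta_{ab}=\beta\,p_ap_b\,\eta(|z_a-z_b|/R-2BD)\ge0 .
\]
Our wave function is
\begin{equation}
\Psi=Z^{-1/2}e^{-U_h/2},\qquad U_h=-\mu V-I_h,
\end{equation}
with $Z$ the normalizing constant. We write $\PP$ for the measure $\Psi^2dX$.

The function $U_h$ is smooth and symmetric, and it is defined for every number of particles. A translation by $y$ subtracts $k_\tau\cdot y$ from all phases of type $\tau$. Hence $U_0$ is invariant under all translations, and $U_h$ under $\Gamma$.

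\begin{lemma}\label{bd}
Let two configurations, possibly with different numbers of particles, agree outside one cell. Then their values of $I_h$ differ by at most $K_0$, and their values of $U_h$ differ by at most $K$. Here $K_0$ depends only on $B,D,\beta$, and $K$ only on $B,D,\beta,\mu$. In particular, neither depends on $R$.
\end{lemma}

\begin{proof}
Let $o$ be the centre of the cell. By (c), the dimers with $|z_a-o|>(D+3)R$ are the same in both configurations, with the same weights and phases. By (b), each configuration has at most $(2D+7)^3$ other dimers with $p_a>0$, and each of these is coupled to at most $(4BD+3)^3$ dimers. This gives $K_0$.

The functions $\chi_\tau$ take values in $[0,1]$, and they agree in the two configurations for $|y-o|\ge(B+D+4)R$. So we can take $K=K_0+4\pi\mu(B+D+4)^3$.
\end{proof}

\subsection{Factorization}

We define the three potentials in \eqref{H} by expanding in $h$:
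\begin{equation}\label{W}
W+hW'+h^2W''=\sum_{j=1}^N\Big(\frac14|\nabla_jU_h|^2-\frac12\Delta_jU_h\Big).
\end{equation}
By (c), \eqref{V} and \eqref{I}, the $j$-th term depends only on the particles within distance $(2BD+7)R$ of $x_j$, through a formula which involves neither $N$ nor $L$. Thus $W,W',W''$ are interactions of finite range, with the invariance stated in Theorem \ref{main}.

The right-hand side of \eqref{W} equals $\Psi^{-1}\sum_j\Delta_j\Psi$. Integration by parts therefore gives, for smooth $f$,
\begin{equation}\label{square}
\langle f\Psi,H_h(\kappa)f\Psi\rangle=\sum_{j=1}^N\E\,\big|(-i\nabla_j-\kappa)f\big|^2 .
\end{equation}
Taking $\kappa=0$, we see that $H_h\ge0$ and that its kernel is spanned by $\Psi$.

\section{Condensation and phase stiffness}

Moving one particle affects at most two cells. By Lemma \ref{bd},
\begin{equation}\label{harnack}
\Psi(x,X')\ge e^{-K}\Psi(x',X')\qquad\text{for all }x,x',X'.
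\end{equation}
Hence $\gamma(x,y)\ge Ne^{-2K}\int\Psi(x',X')^2dX'$ for every $x'$. Averaging over $x'\in\Lambda$ gives $\gamma(x,y)\ge e^{-2K}\rho$, which is \eqref{bec}.

Now let $\kappa\in\mathcal B_L$. Then $(-i\nabla-\kappa)^2\ge|\kappa|^2$ on $L^2(\Lambda)$. Fix all variables except $x_j$. By \eqref{harnack}, the maximum and the minimum of $\Psi^2$ in $x_j$ differ by a factor of at most $e^{2K}$. Therefore
\[
\int_\Lambda|(-i\nabla_j-\kappa)f|^2\Psi^2dx_j\ge e^{-2K}|\kappa|^2\int_\Lambda|f|^2\Psi^2dx_j .
\]
We integrate over the other variables and sum over $j$. Then \eqref{square} gives $E_h(\kappa)\ge e^{-2K}N|\kappa|^2$, which is \eqref{lower}.

\section{Percolation of dimers}

The cells are indexed by $(\Z/MB\Z)^3$. We call a cell \emph{marked} if its three indices are divisible by $B$. The marked cells form a discrete torus $\T\cong(\Z/M\Z)^3$. Let $o_v$ be the centre of $v\in\T$.

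\begin{definition}\rm
A site $v\in\T$ is \emph{good} if, for each $\tau$, there is $a\in\cD_\tau$ with $q_a>0$ and $|z_a-o_v|\le2BR$. Otherwise it is \emph{bad}. We put $\xi_v=1$ for good sites and $\xi_v=0$ for bad ones.
\end{definition}

Let $\E_{1-\ve}$ denote the expectation for independent variables in $\{0,1\}$, each equal to $1$ with probability $1-\ve$.

\begin{proposition}\label{perc}
One can choose $\mu$ and then $R$, depending only on $\Gamma,\rho_1,\rho_2$, so that
\begin{equation}\label{dom}
\E\,F(\xi)\ge\E_{1-\ve}F-\ve
\end{equation}
for every nondecreasing $F:\{0,1\}^\T\to[0,1]$, all large $L$, all $\rho\in[\rho_1,\rho_2]$ and all $h\in[0,1]$.
\end{proposition}

We first prove two lemmas. Let $n_v$ be the number of particles in a cell $v$, and let $\bar n=N/(MB)^3$. The volume of a cell and $\bar n$ both lie between two positive multiples of $R^3$, with constants depending only on $D,\rho_1,\rho_2$.

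We shall often condition on the particles outside a region. The number of particles inside is then known, and their law has density proportional to $e^{-U_h}$ with respect to independent uniform points.

\subsection{One cell}

\begin{lemma}\label{one}
There is $p_0>0$, depending only on $D,\rho_1,\rho_2$, with the following property for all sufficiently large $R$. Fix any configuration outside a marked cell $v$ for which $\bar n/2\le n_v\le2\bar n$. Then the conditional probability that $v$ is bad is at most $p_0^{-1}e^{K_0-\mu}$.
\end{lemma}

\begin{proof}
i) Write $n=n_v$. Fix three balls $O_1,O_2,O_3$ of radius $R/2$ which lie within distance $5R$ of $o_v$ and are at least $2R$ apart. Let $G$ be the event that the particles in the cell contain three pairs $a_1,a_2,a_3$ such that
\begin{itemize}
\item $t_\tau(r_{a_\tau})=1$ and $z_{a_\tau}\in O_\tau$ for each $\tau$;
\item every particle not in $a_\tau$ is at distance at least $12$ from $z_{a_\tau}$;
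\item $t(r_b)=0$ for every other pair $b$ of particles in the cell.
\end{itemize}
On $G$ we have $s_{a_\tau}=1$, and no other dimer has its centre within $2R$ of $z_{a_\tau}$. Hence $g_{a_\tau}=q_{a_\tau}=1$.

Let us bound the probability of $G$ for $n$ independent uniform points. In this step the constants $c_i,C_i$ depend only on $D,\rho_1,\rho_2$. There are at least $c_1R^{18}$ choices of labels for $(a_1,a_2,a_3)$, and they give disjoint events. The sets $\{t_\tau=1\}$ and $\{t>0\}$ have volume of order $\delta^2=R^{-3}$. So a given pair satisfies the first condition with probability at least $c_2R^{-6}$.

Now place the other $n-6$ points one at a time. To satisfy the last two conditions, each must avoid a set of volume at most $C_1(1+n\delta^2)\le C_2$. They all do so with probability at least $(1-C_3R^{-3})^n\ge c_3$. Thus $G$ has probability at least $p_0=c_1c_2^3c_3$.
\medskip\\
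ii) Let $Y\in G$, and let $X$ be a configuration in which $v$ is bad, both with the given particles outside the cell. We compare the functions $\chi_\tau$.

In the ball $|y-o_v|\le(B-5)R$, all three equal $1$ for $Y$. At least one of them vanishes there for $X$, because $v$ is bad. For $|y-o_v|\ge(B+D+4)R$ they are the same for $X$ and $Y$. In the remaining shell each differs by at most $1$. So \eqref{B} gives $V(Y)-V(X)\ge1$.

By Lemma \ref{bd}, $U_h(X)-U_h(Y)\ge\mu-K_0$. Together with i), this proves the lemma.
\end{proof}

We now fix $\mu>0$ so that
\begin{equation}\label{mu}
p_0^{-1}e^{K_0-\mu}\le\ve/2 .
\end{equation}
This also fixes $K$. Neither constant depends on $R$.

\subsection{Particle numbers}

\begin{lemma}\label{count}
Let $A$ be a set of cells, and condition on the configuration outside their union. Let $m_A$ be the average of $n_w$ over $w\in A$, and assume $m_A\ge1$. Then, for every $v\in A$, the conditional expectation of $(n_v-m_A)^2$ is at most $5e^{4K}m_A$.
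\end{lemma}

\begin{proof}
Take $w\in A\setminus\{v\}$, and condition further on the configuration outside $v\cup w$. By Lemma \ref{bd}, the law of the particles in $v\cup w$ has density at most $e^{2K}$ with respect to independent uniform points. For such points the mean of $(n_v-n_w)^2$ is $n_v+n_w$. So, with $\E'$ denoting the conditional expectation in the statement,
\[
\E'(n_v-n_w)^2\le e^{2K}\,\E'(n_v+n_w).
\]
This is also true for $w=v$. Put $\sigma^2=\E'(n_v-m_A)^2$ and average over $w\in A$. By convexity,
\[
\sigma^2\le e^{2K}(\E'n_v+m_A)\le e^{2K}(\sigma+2m_A).
\]
Hence $\sigma^2\le e^{4K}+4e^{2K}m_A\le5e^{4K}m_A$.
\end{proof}

\subsection{Proof of Proposition \ref{perc}}

The \emph{block} of $v\in\T$ is the union of the cells whose indices differ from those of $v$ by at most $B/5$ in each coordinate. The blocks are disjoint and contain at most one eighth of all cells. The block of $v$ contains the ball of radius $(2B+3)R$ about $o_v$. By (c), the particles in this block determine $\xi_v$.

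Enumerate $\T$ as $v_1,v_2,\dots$. Let $\cF_j$ be generated by the configuration in the first $j$ blocks. Let $m_j$ be the average of $n_w$ over the cells outside the first $j-1$ blocks. Since $N$ is fixed, the event
\[
T_j=\{|m_j-\bar n|\le\bar n/4\}
\]
belongs to $\cF_{j-1}$. On $T_j$, Lemma \ref{count} and Chebyshev's inequality give
\begin{equation}\label{e1}
\PP\big(n_{v_j}\notin[\bar n/2,2\bar n]\ \big|\ \cF_{j-1}\big)\le100\,e^{4K}/\bar n .
\end{equation}

Next let $\Theta$ be the average of $|n_w-\bar n|$ over all cells. Then $|m_j-\bar n|\le2\Theta$ for every $j$. Lemma \ref{count}, applied to the set of all cells, gives $\E\,\Theta\le\sqrt5\,e^{2K}\bar n^{1/2}$. Hence
\begin{equation}\label{e2}
\PP(\text{some }T_j\text{ fails})\le8\sqrt5\,e^{2K}\bar n^{-1/2}.
\end{equation}

We fix $R$ so large that Lemma \ref{one} applies and the right-hand sides of \eqref{e1} and \eqref{e2} are at most $\ve/2$. This is possible because $K$ does not depend on $R$.

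Put $\xi'_{v_j}=\xi_{v_j}$ on $T_j$, and $\xi'_{v_j}=1$ otherwise. This variable is $\cF_j$-measurable. By Lemma \ref{one}, \eqref{mu} and \eqref{e1},
\[
\PP(\xi'_{v_j}=1\mid\cF_{j-1})\ge1-\ve .
\]
Sampling the sites in order, we conclude that $\xi'$ stochastically dominates the product measure. Thus $\E F(\xi')\ge\E_{1-\ve}F$. Finally, $\PP(\xi'\ne\xi)\le\ve/2$ by \eqref{e2}, and \eqref{dom} follows. \qed

\section{Crystalline order}

All parameters are now fixed. In particular, $M^3$ is bounded below by positive multiples of $N$ and of $L^3$.

\subsection{Reduction to the XY model}

Let $\omega$ denote all the data of a configuration except the angles $\theta_a$ of its dimers. It consists of the labels and types of the dimers, their centres, the radial and normal components of the vectors $r_a$, and the positions of the remaining particles.

\begin{lemma}\label{xy}
The quantities $p_a$, $q_a$, $\beta_{ab}$, $V$ and $\xi$ are functions of $\omega$. Given $\omega$, the phases of different types are independent, and those of type $\tau$ have the law proportional to
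\begin{equation}\label{law}
\exp\Big(\sum_{\{a,b\}\subset\cD_\tau}\beta_{ab}\cos(\phi_a-\phi_b)+h\sum_{a\in\cD_\tau}p_a\cos\phi_a\Big)\prod_{a\in\cD_\tau}d\phi_a .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{rot}. By the same lemma, the set of configurations with prescribed $\cD_1,\cD_2,\cD_3$ is invariant under independent rotations of the dimers. On this set we use, for each dimer, its centre and the cylindrical coordinates of $r_a$. Under Lebesgue measure, the angles $\theta_a$ are then independent and uniform given $\omega$. By \eqref{phase}, so are the phases. Multiplying by $e^{-U_h}=e^{\mu V+I_h}$ gives \eqref{law}.
\end{proof}

We write $\langle\cdot\rangle_{\omega,h}$ for the expectation in \eqref{law}. This is a ferromagnet, so Ginibre's inequalities, recalled in the Appendix, apply to it. Let $F$ be the nondecreasing function \eqref{F}. By Proposition \ref{perc} and Lemma \ref{dilute},
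\begin{equation}\label{EF}
\E\,F(\xi)\ge\frac18-\ve\ge\frac1{16},\qquad 0\le h\le1 .
\end{equation}

\begin{lemma}\label{order}
Let $u_a\ge p_a$ be functions of $\omega$. Then, for each $\tau$,
\[
\Big\langle\Big|\sum_{a\in\cD_\tau}u_ae^{i\phi_a}\Big|^2\Big\rangle_{\omega,0}\ge M^6F(\xi).
\]
\end{lemma}

\begin{proof}
For each good site $v$ choose a dimer $a(v)\in\cD_\tau$ with $q_{a(v)}>0$ and $|z_{a(v)}-o_v|\le2BR$. These dimers are distinct, since their centres lie in different blocks, and $p_{a(v)}=1$ by (a). If $v$ and $w$ are good neighbours in $\T$, then
\[
|z_{a(v)}-z_{a(w)}|\le(BD+4B)R\le2BDR,
\]
so $\beta_{a(v)a(w)}=\beta$.

Expand the square. All the terms $u_au_b\langle\cos(\phi_a-\phi_b)\rangle_{\omega,0}$ are nonnegative. We keep only those in which both dimers were chosen, and replace their coefficients by $1$. We then set to zero all couplings except those between chosen dimers at neighbouring sites. By Ginibre's inequalities this can only decrease the sum. The result is $M^6F(\xi)$.
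\end{proof}

\subsection{From phases to the density}

Let $J_2$ be the Bessel function, and put
\begin{equation}
A_\tau=-2\sum_{a\in\cD_\tau}J_2\big(\tfrac12|k_\tau|\ell_a\big)\,e^{i\phi_a}.
\end{equation}
The function $J_2$ is positive and increasing on $(0,1]$. Since $|k_\tau|\le1$ and $1<\ell_a<2$, each Bessel factor is at least $j_0:=\min_\tau J_2(|k_\tau|/2)>0$.

\begin{lemma}\label{proj}
For $0\le h\le1$ we have $\E\,\hat n(k_\tau)=\E A_\tau$ and $\E|\hat n(k_\tau)|^2\ge\E|A_\tau|^2$.
\end{lemma}

\begin{proof}
For $y\in\R^3$, let $\mathcal S_y$ translate all particles by $y$ and rotate each dimer of type $\sigma$ through the angle $k_\sigma\cdot y/2$. This map preserves Lebesgue measure, the weights and all the phases. Hence it preserves $\PP$.

A particle outside the dimers contributes $e^{-ik_\tau\cdot x_j}$ to $\hat n(k_\tau)$, and $\mathcal S_y$ multiplies this term by $e^{-ik_\tau\cdot y}$. A dimer $a$ of type $\sigma$ contributes
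\[
2e^{-ik_\tau\cdot z_a}\cos(k_\tau\cdot r_a/2).
\]
Expand the cosine in its absolutely convergent Fourier series in $\theta_a$. The map $\mathcal S_y$ multiplies the term containing $e^{im\theta_a}$ by
\[
\exp\big(i(mk_\sigma/2-k_\tau)\cdot y\big).
\]
Since $k_1,k_2,k_3$ are linearly independent, this factor is identically $1$ only if $\sigma=\tau$ and $m=2$.

For $\sigma=\tau$ we have $k_\tau\cdot r_a=|k_\tau|\ell_a\cos\theta_a$, and the coefficient of $e^{2i\theta}$ in $\cos(s\cos\theta)$ is $-J_2(s)$. So the averages of $\hat n(k_\tau)\circ\mathcal S_y$ over large balls in $y$ converge pointwise to $A_\tau$. They are bounded by $N$. The invariance of $\PP$ and Jensen's inequality give both assertions.
\end{proof}

\subsection{Proof of \eqref{bragg} and \eqref{mod}}

i) Let $h=0$. Apply Lemma \ref{order} with $u_a=J_2(|k_\tau|\ell_a/2)/j_0\ge1$. With Lemma \ref{proj} and \eqref{EF}, this gives
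\[
\E|\hat n(k_\tau)|^2\ge4j_0^2M^6\,\E F(\xi)\ge j_0^2M^6/4 .
\]
This proves \eqref{bragg}.
\medskip\\
ii) Let $h>0$, and put $S=\sum_{a\in\cD_\tau}p_a\cos\phi_a$. At zero field the law \eqref{law} is invariant under a common shift of the phases. Hence $S$ has a symmetric distribution there, and Lemma \ref{order} gives $\langle S^2\rangle_{\omega,0}\ge M^6F(\xi)/2$.

The functions $h\mapsto\log\langle e^{hS}\rangle_{\omega,0}$ and $s\mapsto\cosh\sqrt s$ are convex. Therefore
\[
\langle S\rangle_{\omega,h}\ge\frac1h\log\langle\cosh hS\rangle_{\omega,0}
\ge\langle S^2\rangle_{\omega,0}^{1/2}-\frac{\log2}h
\ge\frac{M^3F(\xi)}{\sqrt2}-\frac1h,
\]
where we used $0\le F\le1$. We average over $\omega$ and use \eqref{EF}. This gives $\E S\ge M^3/48$ whenever $hM^3\ge48$.

Finally, $\langle\sin\phi_a\rangle_{\omega,h}=0$ by reflection of the phases, and $\langle\cos\phi_a\rangle_{\omega,h}\ge0$. By Lemma \ref{proj}, the number $\E\,\hat n(k_\tau)$ is real, and
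\begin{equation}\label{neg}
-\E\,\hat n(k_\tau)\ge2j_0\,\E S\ge j_0M^3/24 .
\end{equation}
This proves \eqref{mod}. \qed

\section{The normal fraction}

It remains to prove \eqref{upper}. Let $hM^3\ge48$ and put $b_\tau=N^{-1}\E\,\hat n(k_\tau)$. By \eqref{neg}, the real numbers $b_\tau$ are bounded away from zero.

In \eqref{square} take the symmetric function
\[
f(X)=\exp\Big(i\alpha\sum_j\sin(k_\tau\cdot x_j)\Big),\qquad\alpha\in\R .
\]
Since $|f|=1$, we obtain
\[
E_h(\kappa)\le\sum_j\E\,|\alpha k_\tau\cos(k_\tau\cdot x_j)-\kappa|^2
\le N\big(|\kappa|^2-2\alpha b_\tau\,\kappa\cdot k_\tau+\alpha^2|k_\tau|^2\big).
\]
The best choice of $\alpha$ gives
\[
E_h(\kappa)\le N\Big(|\kappa|^2-b_\tau^2\,\frac{(\kappa\cdot k_\tau)^2}{|k_\tau|^2}\Big).
\]
The vectors $k_\tau$ span $\R^3$, so $\max_\tau|\kappa\cdot k_\tau|/|k_\tau|$ is at least a fixed positive multiple of $|\kappa|$. This proves \eqref{upper}. Taking the smallest of the constants obtained in Sections 4, 6 and 7 completes the proof of Theorem \ref{main}. \qed

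\appendix
\section{The diluted XY model}

We use two classical results.
\medskip\\
\emph{Ginibre's inequalities} \cite{Gi}. Let $\phi,\phi'\in(\R/2\pi\Z)^n$. For any $m_1,\dots,m_s\in\Z^n$ and any choice of signs,
\begin{equation}\label{gin}
\iint\prod_{i=1}^s\big(\cos(m_i\cdot\phi)\pm\cos(m_i\cdot\phi')\big)\,d\phi\,d\phi'\ge0 .
\end{equation}
Consider a probability measure proportional to $\exp(\sum_m\lambda_m\cos(m\cdot\phi))\,d\phi$, where the sum is finite and all $\lambda_m\ge0$. Then each expectation $\langle\cos(m\cdot\phi)\rangle$ is nonnegative, and it is nondecreasing in every coupling $\lambda_{m'}$.
\medskip\\
\emph{The infrared bound} \cite{FSS}. Let $\T=(\Z/M\Z)^3$ with $M\ge4$ even. Consider the measure proportional to $\exp(\lambda\sum_{v\sim w}\cos(\phi_v-\phi_w))\,d\phi$, where the sum is over the edges of $\T$, and denote its expectation by $\langle\cdot\rangle^\lambda$. With an absolute constant $C$,
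\begin{equation}\label{fss}
M^{-6}\Big\langle\Big|\sum_ve^{i\phi_v}\Big|^2\Big\rangle^{\lambda}\ge1-C/\lambda .
\end{equation}

For $\xi\in\{0,1\}^\T$, let $\langle\cdot\rangle_\xi$ and $Z(\xi)$ be the expectation and the partition function for the weight $\exp(\beta\sum_{v\sim w}\xi_v\xi_w\cos(\phi_v-\phi_w))$. Put
\begin{equation}\label{F}
F(\xi)=M^{-6}\Big\langle\Big|\sum_v\xi_ve^{i\phi_v}\Big|^2\Big\rangle_\xi\in[0,1].
\end{equation}
This function is nondecreasing, by Ginibre's inequalities. The next lemma is the finite-volume form of a result of Dario and Garban \cite{DG}. We include their argument, which rests on Wells' inequality \cite{We}.

\begin{lemma}\label{dilute}
There are absolute constants $\beta\ge1$ and $\ve\in(0,1/16)$ such that $\E_{1-\ve}F\ge1/8$ for all even $M\ge4$.
\end{lemma}

\begin{proof}
Choose $\beta\ge1$ so that the right-hand side of \eqref{fss} is at least $1/2$ for $\lambda=\beta/4$. Put $\ve=(1+e^{6\beta})^{-1}$. Let $\nu$ be the probability measure on $\{0,1\}^\T$ proportional to $Z(\xi)$.

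Changing one coordinate of $\xi$ changes $Z(\xi)$ by a factor of at most $e^{6\beta}$. So under $\nu$, given the other coordinates, $\xi_v=1$ has probability at most $1-\ve$. Hence $\nu$ is dominated by the product measure, and $\E_{1-\ve}F\ge\E_\nu F$.

Write $\phi_{xy}=\phi_x-\phi_y$. We claim that, for all $x,y\in\T$,
\begin{equation}\label{wells}
\E_\nu\big[\xi_x\xi_y\langle\cos\phi_{xy}\rangle_\xi\big]\ge\tfrac14\langle\cos\phi_{xy}\rangle^{\beta/4}.
\end{equation}
The difference of the two sides is a positive multiple of
\[
\sum_\xi\iint\big(\xi_x\xi_y\cos\phi_{xy}-\tfrac14\cos\phi'_{xy}\big)
\exp\Big(\beta\sum_{v\sim w}\big(\xi_v\xi_w\cos\phi_{vw}+\tfrac14\cos\phi'_{vw}\big)\Big)d\phi\,d\phi' .
\]
Expand the exponential, and use repeatedly the identity
\[
ab\pm a'b'=\tfrac12\big[(a+a')(b\pm b')+(a-a')(b\mp b')\big].
\]
The integrand becomes a series, with nonnegative coefficients, of products of factors $\xi_v\pm\frac12$ and $\cos\phi_{vw}\pm\cos\phi'_{vw}$. The angular integrals are nonnegative by \eqref{gin}. The sums over $\xi$ factor over the sites, and
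\[
\sum_{\xi_v=0,1}(\xi_v+\tfrac12)^m(\xi_v-\tfrac12)^n=2^{-m-n}\big(3^m+(-1)^n\big)\ge0 .
\]
This proves \eqref{wells}. Summing it over $x,y$ and using \eqref{fss}, we obtain $\E_\nu F\ge1/8$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} A.~F. Andreev, I.~M. Lifshitz, Quantum theory of defects in crystals, \emph{Sov. Phys. JETP} \textbf{29} (1969), 1107--1113.

\bibitem{BP} M. Boninsegni, N.~V. Prokof'ev, Supersolids: what and where are they?, \emph{Rev. Mod. Phys.} \textbf{84} (2012), 759--776.

\bibitem{Ch} G.~V. Chester, Speculations on Bose--Einstein condensation and quantum crystals, \emph{Phys. Rev. A} \textbf{2} (1970), 256--258.

\bibitem{DG} P. Dario, C. Garban, Phase transitions for the XY model in non-uniformly elliptic and Poisson--Voronoi environments, arXiv:2311.16546.

\bibitem{FSS} J. Fr\"ohlich, B. Simon, T. Spencer, Infrared bounds, phase transitions and continuous symmetry breaking, \emph{Comm. Math. Phys.} \textbf{50} (1976), 79--95.

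\bibitem{Gi} J. Ginibre, General formulation of Griffiths' inequalities, \emph{Comm. Math. Phys.} \textbf{16} (1970), 310--328.

\bibitem{Gr} E.~P. Gross, Unified theory of interacting bosons, \emph{Phys. Rev.} \textbf{106} (1957), 161--162.

\bibitem{GG} C. Gruber, R.~B. Griffiths, Phase transition in a ferromagnetic fluid, \emph{Physica A} \textbf{138} (1986), 220--230.

\bibitem{HT} S. Hirthe, L. Tarruell, Bosonic quantum mixtures with competing interactions: quantum liquid droplets and supersolids, arXiv:2603.17745.

\bibitem{Le} A.~J. Leggett, Can a solid be ``superfluid''?, \emph{Phys. Rev. Lett.} \textbf{25} (1970), 1543--1546.

\bibitem{LSY} E.~H. Lieb, R. Seiringer, J. Yngvason, Superfluidity in dilute trapped Bose gases, \emph{Phys. Rev. B} \textbf{66} (2002), 134529.

\bibitem{OA} OpenAI, Ground-state condensation in the dilute hard-sphere gas, preprint (2026), github.com/openai/math.

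\bibitem{PO} O. Penrose, L. Onsager, Bose--Einstein condensation and liquid helium, \emph{Phys. Rev.} \textbf{104} (1956), 576--584.

\bibitem{Re} L. Reatto, Bose--Einstein condensation for a class of wave functions, \emph{Phys. Rev.} \textbf{183} (1969), 334--338.

\bibitem{RK} D.~S. Rokhsar, S.~A. Kivelson, Superconductivity and the quantum hard-core dimer gas, \emph{Phys. Rev. Lett.} \textbf{61} (1988), 2376--2379.

\bibitem{We} D. Wells, \emph{Some moment inequalities and a result on multivariable unimodality}, Ph.D. thesis, Indiana University, 1977.

\bibitem{WR} B. Widom, J.~S. Rowlinson, New model for the study of liquid--vapor phase transitions, \emph{J. Chem. Phys.} \textbf{52} (1970), 1670--1684.

\end{thebibliography}
\end{document}
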